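\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\def\mat{{\mathcal{M}}}
\def\ideal{{\mathcal{I}}}
\def\jdeal{{\mathcal{J}}}
\def\mr{{\mathbb{R}}}
\def\mc{{\mathbb{C}}}
\def\mz{{\mathbb{Z}}}
\def\proj{{\mathbb{P}}}
\def\co{{\mathcal{O}}}
\def\ce{{\mathcal{E}}}
\def\cf{{\mathcal{F}}}
\def\cg{{\mathcal{G}}}
\def\cv{{\mathcal{V}}}
\def\cb{{\mathcal{B}}}
\def\fg{{\mathfrak{g}}}
\def\fp{{\mathfrak{p}}}
\def\fq{{\mathfrak{q}}}
\def\fl{{\mathfrak{l}}}
\def\fu{{\mathfrak{u}}}
\def\fe{{\mathfrak{e}}}
\def\sym{{\mathrm{S}}}
\def\tr{{\mathrm{tr}}}
\def\sign{{\mathrm{sign}}}

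\begin{document}

\title{Equations of Hermitian and symmetric matrices\\ with a bounded number of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $n\times n$ Hermitian or real symmetric matrices with at most $r$ distinct eigenvalues are cut out by the coordinates of $I\wedge A\wedge\dots\wedge A^r$. Domokos asked whether these polynomials generate the vanishing ideal, and proved that they do for $n=3$. We settle the question for all $1\le r<n$. For Hermitian matrices they generate the ideal if and only if $r\le 4$, and for real symmetric matrices if and only if $r\le 6$. For every larger $r$ the ideal needs generators of degree greater than $n/2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

For an integer $n\ge 2$ we consider four spaces $\mat$ of $n\times n$ matrices:
\begin{itemize}
\item[(a)] the real vector space of Hermitian matrices;
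\item[(b)] the real vector space of real symmetric matrices;
\item[(c)] the complex vector space of all complex matrices;
\item[(d)] the complex vector space of complex symmetric matrices.
\end{itemize}
Write $R$ for the ring of polynomial functions on $\mat$, and $m_A$ for the minimal polynomial of $A$. For $1\le r\le n-1$ let $\ideal_r\subset R$ be the vanishing ideal of
\[\mat_{n-r}:=\{A\in\mat\mid \deg(m_A)\le r\}.\]
In cases (a) and (b) this is the set of matrices with at most $r$ distinct eigenvalues. Let $\jdeal_r\subset\ideal_r$ be the ideal generated by the coordinates of
\[I_n\wedge A\wedge A^2\wedge\dots\wedge A^r.\]
They are forms of degree $\binom{r+1}2$ with zero set $\mat_{n-r}$. The following is Question~1.1 of Domokos \cite{domokos}, whose parameter $k$ is our $n-r$.

\begin{question}\label{question}
Is $\ideal_r=\jdeal_r$?
\end{question}

The case $r=1$ is immediate. The main result of \cite{domokos} (Corollaries 4.7 and 6.4) gives a positive answer for $n=3$, $r=2$. For all $n$ and $r$, the lowest degree of a non-zero element of $\ideal_r$ is $\binom{r+1}2$, see \cite{domokos,domokos2}. Kostant and Wallach \cite{kostant-wallach} determined the $SL(n,\mc)$-module spanned by the generators of $\jdeal_{n-1}$ in case (c). Weinstein \cite{weinstein} computed the ideals of the two irreducible components of $\mat_2$ for $n=4$ in case (b).

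We answer Question~\ref{question} completely. Throughout the paper
\[\kappa:=2\ \text{ in cases (a), (c)},\qquad \kappa:=4\ \text{ in cases (b), (d)}.\]

\begin{theorem}\label{thm:main}
Let $1\le r\le n-1$.
\begin{itemize}
\item[(i)] We have $\ideal_r=\jdeal_r$ if and only if $r\le\kappa+2$. That is, equality holds exactly for $r\le 4$ in cases (a), (c), and exactly for $r\le 6$ in cases (b), (d).
\item[(ii)] For every $r$, the ideals $\ideal_r$ and $\jdeal_r$ agree in all degrees $d\le n/2$.
\end{itemize}
\end{theorem}

Thus the first failure occurs for $6\times 6$ Hermitian matrices and for $8\times 8$ real symmetric matrices. The two parts together also rule out any bound for the degrees of the generators that depends on $r$ alone:

\begin{corollary}\label{cor:degrees}
If $\kappa+3\le r\le n-1$, then $\ideal_r$ is not generated by its elements of degree at most $n/2$. If moreover $n\ge r(r+1)$, then $\ideal_r$ is not generated by its non-zero component of lowest degree.
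\end{corollary}

Two facts are taken from \cite{domokos}. By Corollary 1.2 there, the ideals $\ideal_r$ in cases (c), (d) are the complexifications of those in cases (a), (b). The same is clear for $\jdeal_r$, so \emph{from now on we work in cases (c) and (d)}. By Propositions 2.1 and 2.2 there, the diagonalizable matrices are Zariski dense in $\mat_{n-r}$.

In Section~\ref{sec:jets} we prove that the jet spaces of the punctured cones over certain Grassmannians and spinor varieties have no cohomology in degrees $1,\dots,\kappa$. In Section~\ref{sec:current} this is turned into a statement on modules over a current algebra $\fg[x]$. In Section~\ref{sec:covariants} we let $\fg[x]$ act on the covariants of matrices, and deduce the positive assertions of Theorem~\ref{thm:main}, see Theorem~\ref{thm:positive}. In Section~\ref{sec:standard} we construct a further equation from the trace of a standard polynomial, and deduce the negative assertion, see Theorem~\ref{thm:negative}. We do not determine a full generating system of $\ideal_r$ for $r\ge\kappa+3$.

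\section{Jets of Grassmann cones and spinor cones}\label{sec:jets}

Fix an integer $m\ge 2$, independent of $n$. In case (c) set $G:=SL(2m,\mc)$ and $V:=\bigwedge^m\mc^{2m}$. In case (d) set $G:=Spin(4m,\mc)$ and let $V$ be a half-spin module. Write $V(\nu)$ for the irreducible $G$-module with highest weight $\nu$. Then $V=V(\omega)$ for a minuscule fundamental weight $\omega$, and we denote the corresponding simple root by $\alpha$.

Let $v_0\in V$ be a highest weight vector, $Q$ its stabilizer, and $P$ the stabilizer of $\mc v_0$. The variety $Y:=G/P\subset\proj(V)$ has Picard group generated by $\co(1)$, and $\dim Y>\kappa$. We have $\fg=\fu^-\oplus\fl\oplus\fu$, where $\fp=\fl\oplus\fu$ is the Levi decomposition and $\fu$ is abelian. Moreover $V=V_0\oplus\dots\oplus V_m$ with $V_j=(\fu^-)^jv_0$. For $s\ge 1$ set
\[T_s:=G(\mc[x]/(x^s))\big/Q(\mc[x]/(x^s)).\]
This is the variety of $(s-1)$-jets of the punctured cone $Gv_0$.

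\begin{theorem}\label{thm:vanishing}
We have $H^j(T_s,\co)=0$ for $1\le j\le\kappa$ and all $s\ge 1$.
\end{theorem}

Recall Bott's theorem \cite{bott}. Let $S$ be an irreducible $P$-module with highest weight $\nu$, and let $\rho$ be the half sum of the positive roots. If $\nu+\rho$ is singular, then the bundle $G\times^PS^*$ on $Y$ has no cohomology. Otherwise its only cohomology group is $V(\nu')^*$, where $\nu'+\rho$ is the dominant conjugate of $\nu+\rho$. Its degree is the number of positive coroots that are negative on $\nu+\rho$.

Write $\co(t)$ also for the pull-back of $\co(t)$ to $T^*Y=G\times^P\fu$. For a $G$-equivariant sheaf $\cv$ on $T^*Y$ let $\chi(\cv):=[H^0(\cv)]-[H^1(\cv)]$, a formal sum of irreducible $G$-modules, whenever the multiplicities are finite.

\begin{lemma}\label{lemma:bott}
For all $t\in\mz$ we have $H^j(T^*Y,\co(t))=0$ for $2\le j\le\kappa$, and $\chi(\co(t))=\chi(\co(-t))$.
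\end{lemma}

\begin{proof}
We apply Bott's theorem to the summands of $\sym(\fu)\otimes\mc_{t\omega}$. In the usual coordinates let $\gamma_i=\epsilon_i-\epsilon_{2m+1-i}$ in case (c), and $\gamma_i=\epsilon_{2i-1}+\epsilon_{2i}$ in case (d), for $i=1,\dots,m$. Then $\gamma_m=\alpha$ and $2\omega=\sum\gamma_i$. By the decompositions of $\sym(\mc^m\otimes\mc^m)$ and $\sym(\bigwedge^2\mc^{2m})$, see \cite[Section 2.3]{weyman}, the highest weights that occur, each once, are
\[\nu=\sum\nu_i\gamma_i,\qquad \nu_1\ge\dots\ge\nu_m\ge t/2,\qquad \nu_i\in t/2+\mz.\]
Such a weight is dominant if and only if $\nu_m\ge 0$.

Suppose that $\nu+\rho$ is regular and $\nu$ is not dominant. Since $\langle\nu+\rho,\alpha^\vee\rangle=2\nu_m+1$, we have $\nu_m\le -1$. Set $\sigma:=\nu_{m-1}+\nu_m\in\mz$. There are $\kappa$ further positive coroots whose values on $\nu+\rho$ are $\sigma+2,\sigma+2$ in case (c), and $\sigma+2,\sigma+3,\sigma+3,\sigma+4$ in case (d). If $\sigma\le -2$, regularity forces all these values to be negative, so the cohomology lies in degree at least $\kappa+1$. If $\sigma\ge -1$, the shifted reflection in $\alpha$ replaces $\nu_m$ by $-\nu_m-1$ and gives a dominant weight, so the degree is $1$. This proves the vanishing.

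It also shows that $H^0$ and $H^1$ involve only the $V(\nu)^*$ with $\nu_1\ge\dots\ge\nu_m\ge 0$ and $\nu_i\in t/2+\mz$. Such a module occurs once in $H^0$ if $\nu_m\ge t/2$, once in $H^1$ if $\nu_m\le -t/2-1$, and not otherwise. So its coefficient in $\chi(\co(t))$ is $1$ for $\nu_m\ge|t|/2$ and $0$ otherwise.
\end{proof}

We shall use the convolution varieties of the affine Grassmannian; see \cite{zhu} for their basic properties. Set $\cg:=G(\mc[[x]])$ and $\Lambda_0:=V[[x]]$. Let $\tau$ be the operator on $V((x))$ that multiplies $V_j$ by $x^{j-1}$. Up to a scalar, $\tau$ is the minuscule coweight $\omega^\vee(x)$, and the $\cg$-orbit of $\tau\Lambda_0$ is $Y$. Let $Z_s$ be the variety of sequences of lattices $(\Lambda_1,\dots,\Lambda_s)$ of the form
\[\Lambda_i=g_1\tau g_2\tau\cdots g_i\tau\Lambda_0,\qquad g_1,\dots,g_s\in G.\]
It is a smooth projective $\cg$-variety, and $Z_s\to Z_{s-1}\to\cdots$ is a tower of $Y$-bundles. Locally on $Z_s$ the $g_i$ can be chosen as regular maps to $G$. Let $L_i$ be the line bundle obtained from the $\cg$-equivariant bundle $\co(1)$ at the $i$th step of the tower. For $\lambda\in\mz^s$ set $\co(\lambda):=\bigotimes L_i^{\lambda_i}$.

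For $i<s$ let $d_i$ be the coefficient of $v_0$ in $g_{i+1}v_0$. Its zero scheme $D_i$ is a well-defined integral divisor: in each fibre of the $(i+1)$st step it is the Schubert divisor of $Y$. Finally, define $x$-stable subsheaves of $\co_{Z_s}\otimes (V((x))/\Lambda_0)$ by
\[\cf_i:=(\Lambda_0+\Lambda_1+\dots+\Lambda_i)/\Lambda_0,\qquad \cf:=\cf_s.\]
Here the sum is a sum of sheaves, and is not taken fibrewise.

\begin{lemma}\label{lemma:bundle}
The sheaf $\cf$ is locally free, with $\cf_i/\cf_{i-1}\cong L_i^{-1}$, and $\co(D_i)\cong L_i^{-1}\otimes L_{i+1}$. In the total space of $\cf$, the open set where $v\wedge xv\wedge\dots\wedge x^{s-1}v\ne 0$ is isomorphic to $T_s$.
\end{lemma}

\begin{proof}
Locally set $e_i:=g_1\tau\cdots g_i\tau v_0\in\Lambda_i$. As $\tau\Lambda_0\subset\mc\tau v_0+\Lambda_0$, we have $\Lambda_i\subset\co e_i+\Lambda_{i-1}$. So $e_1,\dots,e_i$ generate $\cf_i$. They are linearly independent, since the lowest term of $e_i$ is $d_1\cdots d_{i-1}x^{-i}g_1v_0$. Hence
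\[\cf_i/\cf_{i-1}\cong(\Lambda_{i-1}+\Lambda_i)/\Lambda_{i-1}=L_i^{-1}.\]
Also $xe_{i+1}\equiv d_ie_i$ modulo $\Lambda_{i-1}$. So $x$ maps $\cf_{i+1}$ to $\cf_i$, and induces a map $L_{i+1}^{-1}\to L_i^{-1}$ with zero scheme $D_i$.

In particular $x$ has a cyclic vector on a fibre of $\cf$ only outside $\bigcup D_i$. This complement is the open $\cg$-orbit, that of the point $g_1=\dots=g_s=1$. The stabilizer of this point is the preimage of $P(\mc[x]/(x^s))$, and the fibre there is the free $\mc[x]/(x^s)$-module generated by $x^{-s}v_0$. The stabilizer acts transitively on the generators of this module. So the open set in question is the $\cg$-orbit of $x^{-s}v_0$, which is $T_s$.
\end{proof}

\begin{lemma}\label{lemma:dominant}
If $\lambda_1\ge\dots\ge\lambda_s$, then $H^j(Z_s,\co(\lambda))=0$ for $1\le j\le\kappa$.
\end{lemma}

\begin{proof}
If $\lambda_s<0$, the direct images under $Z_s\to Z_{s-1}$ vanish in degrees below $\dim Y$, and we are done. Let $\lambda_s\ge 0$. The map $\Lambda_i$ to a Grassmannian of lattices pulls the Pl\"ucker bundle back to a positive power of $L_1\otimes\dots\otimes L_i$. The anticanonical bundle of $Z_s$ is a positive power of $L_1\otimes\dots\otimes L_s$. Indeed, in both cases each step of the tower contributes the same ample $\cg$-equivariant line bundle on $Y$.

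Thus $\co(\lambda)$ is nef. The anticanonical bundle is nef and big, as the map $\Lambda_s$ is injective on the open orbit. By the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{lazarsfeld}, the tensor product of the canonical bundle with a nef and big line bundle has no higher cohomology. This applies to $\co(\lambda)$.
\end{proof}

Set $\ce:=\cf^*$. The next lemma follows the reduction to rank one used by Demazure \cite{demazure} and Broer \cite{broer} for flag varieties and their cotangent bundles. Here it gives an isomorphism in degrees up to $\kappa$.

\begin{lemma}\label{lemma:swap}
Suppose that $\mu\in\mz^s$ satisfies $\mu_{i+1}=\mu_i+1$, and let $\mu'$ be obtained by interchanging these two entries. Then for all $l\ge 0$ and $j\le\kappa$ we have
\[H^j(Z_s,\co(\mu')\otimes\ce^{\otimes l})\cong H^j(Z_s,\co(\mu)\otimes\ce^{\otimes l}).\]
\end{lemma}

\begin{proof}
Set $\cv:=\co(\mu)\otimes\ce^{\otimes l}$ and $\cv':=\cv(-D_i)=\co(\mu')\otimes\ce^{\otimes l}$. Let $\pi$ be the map that forgets $\Lambda_i$. We claim that
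\begin{align}
R^j\pi_*\cv=R^j\pi_*\cv'&=0\qquad (2\le j\le\kappa),\label{eq:high}\\
R^j\pi_*(\cv|_{D_i})&=0\qquad (j=0,1).\label{eq:low}
\end{align}
Granting this, $\cv'\to\cv$ induces isomorphisms on $R^j\pi_*$ for all $j\le\kappa$. The lemma then follows from the Leray spectral sequence.

Locally on its target, $\pi$ is the product of the corresponding map for $s=2$ with a smooth variety. The $L_a$ with $a\ne i,i+1$ are pulled back along $\pi$. The bundle
\[\cf_{i+1}/\cf_{i-1}\cong(\Lambda_{i-1}+\Lambda_i+\Lambda_{i+1})/\Lambda_{i-1}\]
is the bundle $\cf$ of the case $s=2$. Filtering $\ce^{\otimes l}$ accordingly, we see that it suffices to prove \eqref{eq:high} and \eqref{eq:low} for $s=2$, $i=1$ and all $l$.

\emph{An affine chart.} Let $w_0\in G$ represent the longest element of the Weyl group. It maps $V_j$ to $V_{m-j}$, so $\tau w_0\tau\Lambda_0=x^{m-2}\Lambda_0$. Take this lattice as the base point of the affine Grassmannian of $G$; then $\pi(Z_2)$ is the Schubert variety of $2\omega^\vee$. The points with $g_2=\exp(\xi)w_0$, $\xi\in\fu$, form an open subset $\Omega\cong G\times^P\fu=T^*Y$ of $Z_2$. On $\Omega$ we have $L_1=\co(1)$, $L_2=\co(-1)$, and
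\[\Lambda_2=\exp\big(x^{-1}\mathrm{Ad}(g_1)\xi\big)\,x^{m-2}\Lambda_0.\]
So $\pi|_\Omega$ is the moment map, followed by a closed embedding of its image into the big cell. It is therefore proper over the big cell. Since $Z_2$ is irreducible, $\Omega$ is the full preimage of the big cell. The big cell meets $\pi(Z_2)$ in an affine open set, which meets every $\cg$-orbit. Hence for a $\cg$-equivariant coherent sheaf, $R^j\pi_*$ vanishes if and only if $H^j(\Omega,-)$ does.

On $\Omega$ both $\cv=\ce^{\otimes l}(-1)$ and $\cv'=\ce^{\otimes l}(1)$ are filtered by line bundles $\co(t)$. So Lemma~\ref{lemma:bott} gives \eqref{eq:high}.

\emph{Proof of \eqref{eq:low} for $j=0$.} Let $s_\alpha\in G$ represent the reflection in $\alpha$, and let $z\in D_1$ be the point $(g_1,g_2)=(1,s_\alpha)$. The stabilizer of $\tau\Lambda_0$ in $\cg$ acts on the second fibre $Y$ through the parabolic subgroup opposite to $P$. Hence $\cg z$ is dense in $D_1$.

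The subgroup $SL(2,\mc)\subset G$ belonging to $\alpha$ commutes with $\tau s_\alpha\tau s_\alpha^{-1}$, so it fixes $\pi(z)$. Its orbit $C\cong\proj^1$ through $z$ is thus contracted by $\pi$, and $L_1,L_2$ have degrees $1,-1$ on $C$. At $z$ we have $e_1=x^{-1}v_0$ and $e_2=x^{-1}s_\alpha v_0$. These vectors span an $SL(2,\mc)$-stable plane in $V((x))/\Lambda_0$, so $\cf|_C$ is trivial. Consequently $\cv|_C$ is a sum of copies of $\co_{\proj^1}(-1)$. The translates of $C$ cover a dense subset of the integral scheme $D_1$, so $\pi_*(\cv|_{D_1})=0$.

\emph{Proof of \eqref{eq:low} for $j=1$.} Since $H^2(\Omega,\co(t))=0$, the function $\chi$ is additive on equivariant bundles filtered by the $\co(t)$. The integers $t$ occurring in $\cv'$ are the negatives of those occurring in $\cv$, with multiplicities. By Lemma~\ref{lemma:bott} we get $\chi(\cv)=\chi(\cv')$. As $H^2(\Omega,\cv')=0$, it follows that $\chi(\cv|_{D_1})=0$. We have just seen that $H^0(\Omega,\cv|_{D_1})=0$, so $H^1(\Omega,\cv|_{D_1})=0$ as well.
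\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
We show by induction on $l$ that
\begin{equation}\label{eq:tensor}
H^j(Z_s,\co(\lambda)\otimes\ce^{\otimes l})=0\qquad(1\le j\le\kappa,\quad\lambda_1\ge\dots\ge\lambda_s).
\end{equation}
The case $l=0$ is Lemma~\ref{lemma:dominant}. The bundle $\co(\lambda)\otimes\ce^{\otimes(l+1)}$ is filtered by the bundles $\co(\lambda+\epsilon_i)\otimes\ce^{\otimes l}$, where $\epsilon_i$ is the $i$th unit vector. If $\lambda_{i-1}=\lambda_i$, then Lemma~\ref{lemma:swap} allows us to replace $i$ by $i-1$. After finitely many such steps $\lambda+\epsilon_i$ is weakly decreasing, and the induction hypothesis applies.

By Lemma~\ref{lemma:bundle}, $T_s$ is the complement, in the total space of $\cf$, of the zero set of a section of $\det\cf=\co(-1,\dots,-1)$. Therefore
\[H^j(T_s,\co)=\varinjlim_a H^j\big(Z_s,\sym(\ce)\otimes\co(-a,\dots,-a)\big).\]
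As $\sym^l(\ce)$ is a direct summand of $\ce^{\otimes l}$, we conclude by \eqref{eq:tensor}.
\end{proof}

\section{Induced modules of the current algebra}\label{sec:current}

Let $\fq$ be the Lie algebra of $Q$, and let $h$ be the central element of $\fl$ with $hv_0=v_0$. The subalgebra $\fe:=\fu^-\oplus\mc h$ is a complement of $\fq$ in $\fg$. For a commutative $\mc$-algebra $O$ and a flat commutative $O$-algebra $B$ set
\[\tilde N(B):=U_O(\fg\otimes B)\big/U_O(\fg\otimes B)(\fq\otimes B),\qquad N(B):=\tilde N(B)\big/\tilde N(B)(h-n).\]
Here $h=h\otimes 1$ acts from the right, which makes sense because it normalizes $\fq\otimes B$. By the Poincar\'e--Birkhoff--Witt theorem, symmetrization is an isomorphism
\begin{equation}\label{eq:pbw}
\sym_O(\fe\otimes B)\cong\tilde N(B),
\end{equation}
natural in the pair $(O,B)$.

For $s\ge 0$ let $O_s:=\mc[c_0,\dots,c_{s-1}]$ and $B_s:=O_s[x]/(x^s+c_{s-1}x^{s-1}+\dots+c_0)$. We need the $\fg$-modules
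\[N:=N(\mc[x]),\qquad N_s:=N(B_s),\qquad \bar N_s:=N(\mc[x]/(x^s)),\]
formed over $\mc$, $O_s$ and $\mc$, respectively. They are graded by $\deg x=1$, $\deg c_i=s-i$. The module $N_s$ is free over $O_s$, and its fibre at the origin is $\bar N_s$. Note that $h-n$ acts injectively on $\tilde N(B_s)$. For $s\ge 1$ this module is free over $\mc[h]$, while $h$ acts as zero on $\tilde N(B_0)=\mc$. In particular $N_0=0$.

Fix a finite dimensional $\fg$-module $E$. For a $(\fg,\fl)$-module $M$ write
\[H_j(M):=H_j(\fg,\fl;E\otimes M)\]
for the homology of the standard complex $(\bigwedge^\bullet(\fg/\fl)\otimes E\otimes M)_{\fl}$. These functors have long exact sequences and commute with direct limits. We have $H_0(M)^*=\mathrm{Hom}_{\fg}(M,E^*)$.

\begin{proposition}\label{prop:homology}
Let $s,j\ge 1$.
\begin{itemize}
\item[(i)] If $j\le\kappa$ or $s=1$, then $H_j(N_s)=0$.
\item[(ii)] In any case $H_j(N_s)$ vanishes in degrees $d\le n/2$.
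\item[(iii)] The $O_s$-module $H_0(N_s)$ is free.
\end{itemize}
\end{proposition}

\begin{proof}
Let $B=\mc[x]/(x^s)$, and let $S=\bigoplus S_d\subset\bar N_s$ be the submodule generated by $1$ over $\fp\oplus(\fg\otimes xB)$. Then $\bar N_s=U(\fg)\otimes_{U(\fp)}S$, and $S\cong\sym(\fe\otimes xB)\otimes\mc_{n\omega}$ as an $\fl$-module. Consider the fibre of the affine morphism $T_s\to Y$ over the base point. Differentiation at $v_0$ identifies the functions on this fibre that are homogeneous of degree $n$ with $\bigoplus S_d^*$. By Shapiro's lemma and the description of the cohomology of homogeneous bundles in \cite{bott}, the dual of $H_j(\bar N_s)_d$ is
\[H^j(\fp,\fl;E^*\otimes S_d^*)=\big(E^*\otimes H^j(Y,G\times^PS_d^*)\big)^G.\]
The group $H^j(Y,G\times^PS_d^*)$ is a direct summand of $H^j(T_s,\co)$. So it vanishes for $j\le\kappa$ by Theorem~\ref{thm:vanishing}.

The weights of $S_d$ differ from $n\omega$ by at most $d$ roots, so their value on $\alpha^\vee$ is at least $n-2d$. If $d\le n/2$, all composition factors of $S_d$ therefore have dominant highest weights, and the group vanishes for all $j\ge 1$. For $s=1$ only $d=0$ occurs. This proves (i) and (ii) for $\bar N_s$.

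The filtration of $N_s$ by the powers of $(c_0,\dots,c_{s-1})$ is finite in each degree. Its quotients are sums of copies of $\bar N_s$, shifted by non-negative degrees. So (i) and (ii) follow for $N_s$.

The standard complex of $N_s$ consists of graded free $O_s$-modules, and its fibre at the origin is the standard complex of $\bar N_s$. Hence $\mathrm{Tor}_1^{O_s}(H_0(N_s),\mc)$ is a quotient of $H_1(\bar N_s)=0$. As the grading is bounded below, this gives (iii).
\end{proof}

Let $K_r\subset N$ be spanned by the images, under \eqref{eq:pbw}, of the elements
\begin{equation}\label{eq:vandermonde}
\sum_{\sigma}\sign(\sigma)\prod_{i=0}^r\big(\xi_i\otimes x^{a_i+\sigma(i)}\big)\prod_{i=r+1}^{l-1}\big(\xi_i\otimes x^{a_i}\big).
\end{equation}
Here $l>r$, $\xi_i\in\fe$, $a_i\ge 0$, and $\sigma$ runs over the permutations of $\{0,\dots,r\}$.

\begin{proposition}\label{prop:cousin}
There is an exact sequence of graded $(\fg,\fl)$-modules
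\[0\to N/K_r\to C^0\to C^1\to\dots\to C^r\to 0\]
in which $C^0=N_r$ and the first map is induced by $\mc[x]\to B_r$. Each $C^j$ is the union of an increasing filtration whose quotients are copies of $N_{r-j}$, shifted by non-negative degrees.
\end{proposition}

\begin{proof}
Let $\proj^r$ be the projective space of polynomials $p=c_0+\dots+c_rx^r$. Set $\cb:=\mathrm{coker}(p:\co(-1)[x]\to\co[x])$. This sheaf of algebras is flat over $\proj^r$, as $p$ is non-zero in every fibre. So $\cb^{\otimes l}$ is resolved by the Koszul complex of $p(x_1),\dots,p(x_l)$, whose terms are
\[\textstyle\bigwedge^i\mc^l\otimes\co(-i)[x_1,\dots,x_l].\]
The only cohomology of these terms is $H^0$ for $i=0$ and $H^r$ for $i>r$. Hence $H^j(\proj^r,\cb^{\otimes l})=0$ for $j>0$. Also $H^0(\proj^r,\cb^{\otimes l})$ is the cokernel of a single differential in the spectral sequence. This is the usual geometric construction of the Eagon--Northcott complex (see \cite[Appendix B.2]{lazarsfeld} or \cite[Section 6.1]{weyman}), and the differential is given by the $(r+1)$-minors of the matrix $(x_i^a)_{1\le i\le l,\,0\le a\le r}$. So $H^0$ is the quotient of $\mc[x_1,\dots,x_l]$ by the Vandermonde determinants in $r+1$ of the variables.

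Now tensor with $\fe^{\otimes l}$, take coinvariants of the symmetric group, and use \eqref{eq:pbw}. We find that the flat quasi-coherent sheaf $\mathcal N:=\tilde N(\cb)$ has no higher cohomology. Its module of global sections is the quotient of $\tilde N(\mc[x])$ by the span of the elements \eqref{eq:vandermonde}.

We compute the same cohomology by the Cousin complex \cite{kempf} of the flag $\proj^r\supset\proj^{r-1}\supset\dots\supset\proj^0$, where $\proj^s=\{\deg p\le s\}$. Let $s=r-j$. The cell $\proj^s\setminus\proj^{s-1}$ is cut out in the affine chart $U_s=\{c_s=1\}$ by $c_{s+1},\dots,c_r$. By flatness, the local cohomology of $\mathcal N$ along this cell is concentrated in degree $j$, where it is
\[\tilde C^j:=\mathcal N(U_s)\otimes_{\mc[c_{s+1},\dots,c_r]}H^j_{(c_{s+1},\dots,c_r)}\big(\mc[c_{s+1},\dots,c_r]\big).\]
So we have an exact sequence $0\to H^0(\proj^r,\mathcal N)\to\tilde C^0\to\dots\to\tilde C^r\to 0$. It is compatible with the grading, with $\fg$, and with the right action of $h$.

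The last tensor factor of $\tilde C^j$ has a basis of monomials with negative exponents. They have non-negative degree, since $\deg c_i=s-i<0$ for $i>s$. Filtering by these monomials and using flatness again, we obtain a filtration of $\tilde C^j$ by shifted copies of $\tilde N(B_s)$. As $h-n$ is injective on $\tilde N(B_s)$, it is injective on all terms of the sequence. So passing to the cokernels of $h-n$ preserves both exactness and the filtrations.
\end{proof}

For distinct $a_1,\dots,a_r\in\mc$, evaluation at the $a_i$ is a surjection $\fg[x]\to\fg^{\oplus r}$. Through it $\fg[x]$ acts on the modules
\begin{equation}\label{eq:evaluation}
V(n_1\omega)\otimes\dots\otimes V(n_r\omega),\qquad n_i\ge 0,\quad n_1+\dots+n_r=n.
\end{equation}

\begin{corollary}\label{cor:detect}
Suppose that $r\le\kappa+2$ or $d\le n/2$. Let $u\in U(\fg[x])$ be homogeneous of degree $d$ in $x$. Assume that $u$ kills the highest weight vector of \eqref{eq:evaluation} for all choices of the $a_i$ and $n_i$. Then every $\fg$-homomorphism from $N/K_r$ to a finite dimensional module kills the class of $u$.
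\end{corollary}

\begin{proof}
Suppose that a homomorphism to $E^*$ does not. Then for some $y\in E$ the class of $y\otimes u$ in $H_0(N/K_r)$ is non-zero.

By Propositions~\ref{prop:homology} and \ref{prop:cousin} we have $H_j(C^j)_d=0$ for $1\le j\le r$. For $d\le n/2$ this is clear. For $r\le\kappa+2$ it holds because each such $j$ satisfies $j\le\kappa$ or $r-j\le 1$. Let $M^j$ be the kernel of $C^j\to C^{j+1}$, so that $M^0=N/K_r$ and $M^r=C^r$. The exact sequences
\[H_{j+1}(M^{j+1})\to H_j(M^j)\to H_j(C^j)\]
show by descending induction that $H_j(M^j)_d=0$ for $j\ge 1$. For $j=0$ they show that $H_0(N/K_r)_d$ embeds into $H_0(N_r)$.

So $y\otimes u$ is non-zero in the free $O_r$-module $H_0(N_r)$. It is then non-zero in the fibre at some polynomial with distinct roots $a_1,\dots,a_r$. This fibre is $H_0(M)$, where $M:=N(\mc^r)$ is a cyclic $\fg^{\oplus r}$-module.

Let $M'$ be the quotient of $M$ by the intersection of the kernels of all $\fg$-homomorphisms to finite dimensional modules. The image of $u$ in $M'$ is non-zero. The action map $\fg^{\oplus r}\otimes M\to M$ is $\fg$-equivariant, so $M'$ is again a $\fg^{\oplus r}$-module. Every weight of $M'$ is a weight of some $V(\nu)$ with $\nu\le n\omega$, so there are only finitely many. Hence all root vectors of $\fg^{\oplus r}$ act nilpotently, and the cyclic module $M'$ is finite dimensional.

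Thus $u$ has non-zero image in an irreducible quotient of $M'$. There the image of $1$ is killed by $\fq^{\oplus r}$ and by $h-n$. So this quotient is one of the modules \eqref{eq:evaluation}, and the image of $1$ is its highest weight vector. This contradicts the assumption on $u$.
\end{proof}

\begin{remark}
The largest locally finite quotient of $N$ is the global Weyl module of highest weight $n\omega$ of Chari and Pressley \cite{chari-pressley}. Proposition~\ref{prop:homology} (iii) is close in spirit to the identification of truncated Weyl modules with fusion products by Fourier, Martins and Moura \cite{fmm}. We do not use these results.
\end{remark}

\section{Covariants and matrices with few eigenvalues}\label{sec:covariants}

Let $\Gamma:=SL(n,\mc)$ in case (c) and $\Gamma:=O(n,\mc)$ in case (d), acting on $\mat$ by conjugation. We use the exterior algebra model of Howe duality \cite{howe}.

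In case (c) let $F:=\bigwedge^{nm}(\mc^n\otimes\mc^{2m})$, a module over $\mathfrak{gl}(\mc^n\otimes\mc^{2m})$, and let $w$ span $\bigwedge^{nm}(\mc^n\otimes\mc^m)$. As a $\Gamma$-module,
\[\textstyle F\cong\bigoplus_j\bigwedge^j\big((\mc^n)^*\otimes\mc^m\big)\otimes\bigwedge^j(\mc^n\otimes\mc^m),\]
with $w$ corresponding to $1$. In case (d) let $F:=\bigwedge^{\mathrm{even}}(\mc^n\otimes\mc^{2m})$, a half-spin module of $\mathfrak{so}(\mc^n\otimes\mc^{4m})$, and let $w:=1$.

In both cases $Z\otimes\xi$ acts on $F$ for all $Z\in\mat$ and $\xi\in\fg$, and
\begin{equation}\label{eq:vacuum}
(Z\otimes\xi)w=\tr(Z)\,\omega(\xi)\,w\qquad(\xi\in\fp).
\end{equation}
Let $W$ be the space of covariants, that is, of $\Gamma$-equivariant polynomial maps $\mat\to F$. It is a graded $\fg[x]$-module by the rule
\[\big((\xi\otimes x^i)\varphi\big)(A):=(A^i\otimes\xi)\varphi(A).\]
Let $W'\subset W$ be the submodule of covariants whose coordinate functions lie in $\jdeal_r$.

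\begin{lemma}\label{lemma:fft}
The map $u\mapsto uw$ defines a surjection $N\to W$, and it maps $K_r$ into $W'$.
\end{lemma}

\begin{proof}
The map is well defined by \eqref{eq:vacuum}. Recall the first fundamental theorem \cite{procesi}: the invariants of a matrix $A$ together with vectors and covectors are generated by the traces $\tr(A^i)$ and the pairings $\langle\psi',A^i\psi\rangle$. In case (c) this refers to $GL(n,\mc)$, whose centre acts trivially in the above description of $F$. In case (d) it refers to $O(n,\mc)$, with $A$ symmetric and covectors identified with vectors. Antisymmetrizing the multilinear invariants, we get the same statement for anticommuting vectors. So $W$ is generated as an algebra by these traces and pairings.

By \eqref{eq:vacuum}, the $h\otimes x^i$ produce from $w$ all products of traces. The elements of $\fu^-\otimes x^i$ act as the multiplications by the linear combinations of the pairings $\langle\psi',A^i\psi\rangle$. This proves surjectivity.

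The operator $A^{a+j}\otimes\xi$ is the value at $Z=A^j$ of $\frac12(A^aZ+ZA^a)\otimes\xi$, which is linear in $Z\in\mat$. So the symmetrization of \eqref{eq:vandermonde} acts as an alternating multilinear function of $I_n,A,\dots,A^r$, with coefficients in $R\otimes\mathrm{End}(F)$. Its entries therefore lie in $\jdeal_r$.
\end{proof}

\begin{theorem}\label{thm:positive}
If $r\le\kappa+2$ or $d\le n/2$, then $(\ideal_r)_d=(\jdeal_r)_d$.
\end{theorem}

\begin{proof}
Take $m\ge\max(d,2)$. Then $F$ contains the $\Gamma$-module $\mat^{\otimes d}$, and hence the dual of $(\ideal_r)_d$. So it suffices to show that every covariant $\varphi\in W_d$ vanishing on $\mat_{n-r}$ lies in $W'$. By Lemma~\ref{lemma:fft} we have $\varphi=uw$ for some $u\in U(\fg[x])$ of degree $d$.

Given $a_i$ and $n_i$ as in \eqref{eq:evaluation}, write $I_n=\Pi_1+\dots+\Pi_r$ with diagonal projections $\Pi_i$ of rank $n_i$. Set $A:=\sum a_i\Pi_i\in\mat_{n-r}$. The operators $\Pi_i\otimes\xi$ make $F$ a $\fg^{\oplus r}$-module. By \eqref{eq:vacuum}, $w$ is a highest weight vector generating the module \eqref{eq:evaluation}. The element $u$ sends this vector to $\varphi(A)=0$.

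So Corollary~\ref{cor:detect} applies to the homomorphism $N/K_r\to W/W'\to W_d/W'_d$. It gives $\varphi\in W'$.
\end{proof}

\section{An equation from the standard polynomial}\label{sec:standard}

In this section set
\[q:=\kappa+1\in\{3,5\},\qquad r_0:=q+2,\qquad e:=\binom{r_0}{2},\]
and
\[\beta(Z_1,\dots,Z_q):=\sum_{\sigma}\sign(\sigma)\,\tr(Z_{\sigma(1)}\cdots Z_{\sigma(q)}).\]
We compute with $\beta$ by means of anticommuting variables $\theta_i$, as in Rosset's proof \cite{rosset} of the Amitsur--Levitzki theorem.

First let $n=2m$ be even; the letter $m$ no longer has its earlier meaning. Divide matrices into four $m\times m$ blocks $A_{ij}$, and write $b(A):=A_{12}$. In case (d) we may realize $\mat$ as the space of self-adjoint operators of any non-degenerate symmetric bilinear form. We choose the form $\left(\begin{smallmatrix}0&I_m\\ I_m&0\end{smallmatrix}\right)$, so that $A\in\mat$ means that $A_{12}$ and $A_{21}$ are symmetric and $A_{22}=A_{11}^T$.

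If $b(A)$ is invertible, set $\eta(\phi):=b(A)^{-1}b(\phi(A))$ for $\phi\in\mc[x]$, and define
\[f(A):=\det(b(A))^2\,\beta\big(\eta(x^3),\eta(x^4),\dots,\eta(x^{q+2})\big).\]
This function is homogeneous of degree $n+e-1$.

\begin{proposition}\label{prop:equation}
The function $f$ is a polynomial and belongs to $\ideal_{r_0}$. It is non-zero for every even $n>r_0$.
\end{proposition}

\begin{proof}
\emph{It is a polynomial.} We show that $\beta(B^{-1}Z_1,\dots,B^{-1}Z_q)$ has a pole of order at most $2$ along $\det B=0$. Here all matrices are symmetric in case (d). The function is invariant under simultaneous equivalence, respectively congruence. So we may take $B=\mathrm{diag}(1,\dots,1,\varepsilon)$.

Set $\Theta:=\sum\theta_iZ_i$, $\Pi:=\mathrm{diag}(1,\dots,1,0)$ and $\gamma_l:=(\Theta(\Pi\Theta)^{l-1})_{mm}$. Our function is the coefficient of $\theta_1\cdots\theta_q$ in $\tr((B^{-1}\Theta)^q)$. For $j\ge 1$, the coefficient of $\varepsilon^{-j}$ in this trace is a linear combination of products $\gamma_{l_1}\cdots\gamma_{l_j}$ with $\sum l_i=q$. We have $\gamma_1^2=0$, and in case (d) also $\gamma_2=\sum_{i<m}\Theta_{mi}^2=0$. So all such products vanish for $j\ge 3$.

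\emph{It vanishes on $\mat_{n-r_0}$.} Let $b(A)$ be invertible. We claim that the alternating form
\[\beta_A(\phi_1,\dots,\phi_q):=\beta(\eta(\phi_1),\dots,\eta(\phi_q))\]
on $\mc[x]$ vanishes when $\phi_1\in\{1,x,x^2\}$. Set $X:=\binom{0}{I_m}$ and $X':=b(A)^{-1}(I_m\ \ 0)$. Then $\eta(\phi)=X'\phi(A)X$, $\eta(1)=0$ and $\eta(x)=I_m$. Moreover
\begin{equation}\label{eq:identity}
I_n=XX'A+AXX'-X\eta(x^2)X',
\end{equation}
since both sides agree on the columns of $X$ and $AX$, which form a basis.

Now set $\theta:=\sum_{i=2}^q\theta_i\phi_i(A)$, $\Theta:=X'\theta X$ and $\Theta':=X'A\theta X$. As $q$ is odd, $\beta_A(\phi_1,\dots,\phi_q)$ is $q$ times the coefficient of $\theta_2\cdots\theta_q$ in $\tr(\eta(\phi_1)\Theta^{q-1})$. For $\phi_1=1$ this is zero. For $\phi_1=x$ it is zero because even powers of an odd matrix have trace zero. For $\phi_1=x^2$ note that $\theta^2=0$, since the $\phi_i(A)$ commute. Inserting \eqref{eq:identity} in the middle of $X'\theta\,\theta X=0$ gives
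\[\Theta\,\eta(x^2)\,\Theta=\Theta\Theta'+\Theta'\Theta.\]
Multiply by $\Theta^{q-3}$ and take the trace. The two terms on the right cancel, and the left side becomes $-\tr(\eta(x^2)\Theta^{q-1})$. This proves the claim.

So $\beta_A$ descends to the space
\begin{equation}\label{eq:quotient}
\mc[x]\big/\big((m_A)+\mc+\mc x+\mc x^2\big).
\end{equation}
If $\deg m_A\le r_0$, this space has dimension less than $q$, and $f(A)=0$.

It remains to treat those $A\in\mat_{n-r_0}$ for which $b(A)$ is singular. By the first part of the proof, $\det(b(A))^2\beta_A(\phi_1,\dots,\phi_q)$ is a polynomial in $b(A)$ and the $b(\phi_i(A))$, multilinear and alternating in the latter. It vanishes identically in $A$ for $\phi_1\in\{1,x,x^2\}$, by continuity. So for every $A$ it is an alternating form on \eqref{eq:quotient}, and the same dimension count applies.

\emph{It is non-zero.} For $m\times m$ matrices $C,D$, symmetric in case (d), set
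\[C*D:=\frac12\begin{pmatrix}C+D&C-D\\ C-D&C+D\end{pmatrix}\in\mat.\]
This is $C\oplus D$ written in another basis, and $b(\phi(C*D))=\frac12(\phi(C)-\phi(D))$. For scalars $y,z$ the block $y*z$ contributes nothing to $\beta$, so
\begin{equation}\label{eq:sum}
f\big(A\oplus(y*z)\big)=\tfrac14(y-z)^2f(A).
\end{equation}
It therefore suffices to treat $n=q+3$.

Take $A=C*D$ with $D$ diagonal, with $n$ distinct eigenvalues, and with $C-D$ invertible. Put $H:=(C-D)^{-1}$. Then $x^3,\dots,x^{q+2}$ is a basis of \eqref{eq:quotient}, so we only need $\beta_A\ne 0$. The matrices $b(\phi(A))$ include the diagonal matrix units $E_{ii}$ and the spectral projections of $C$. In case (c) we have $m=3$, and for general $C,D$
\[\beta(HE_{11},HE_{22},HE_{33})=3(H_{12}H_{23}H_{31}-H_{13}H_{32}H_{21})\ne 0.\]

In case (d) we have $m=4$. Consider the triples $(C,D,v)$ with $v\in(\mc^\times)^4$ and $Cv=0$. They form an irreducible variety, on which $C-D$ and $v$ are free coordinates. For a general triple $A$ has distinct eigenvalues, and $vv^T$ is a multiple of a spectral projection of $C$. Writing $H=g^Tg$, we get
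\[\beta(HE_{11},\dots,HE_{44},Hvv^T)=\beta\big(gE_{11}g^T,\dots,gE_{44}g^T,(gv)(gv)^T\big).\]
This is the value of $\beta$ at five general symmetric matrices of rank one. Such matrices span all symmetric matrices, so it is enough to note that
\[\beta(E_{11},\,E_{12}+E_{21},\,E_{22},\,E_{23}+E_{32},\,E_{13}+E_{31})=10.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:negative}
If $\kappa+3\le r\le n-1$, then $\ideal_r\ne\jdeal_r$.
\end{theorem}

\begin{proof}
For a matrix $A$ of even size consider the curve
\[A(t):=\begin{pmatrix}tA_{11}&A_{12}\\ t^2A_{21}&tA_{22}\end{pmatrix}.\]
It stays in $\mat$, and $A(t)^i=t^{i-1}(A^i)(t)$. Consequently
\begin{equation}\label{eq:order}
f(A(t))=t^{2+3+\dots+(r_0-1)}f(A)=t^{e-1}f(A).
\end{equation}

\emph{Case 1: $r=r_0$ and $n$ is even.} The product $I_n\wedge A(t)\wedge\dots\wedge A(t)^{r_0}$ is divisible by $t^{1+2+\dots+(r_0-1)}=t^e$. So \eqref{eq:order} and Proposition~\ref{prop:equation} show that $f\in\ideal_r\setminus\jdeal_r$.

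\emph{Case 2: $r>r_0$.} Take $A$ of size $r_0+1$ with $f(A)\ne 0$. Take a diagonal matrix $C$ of size $n-r_0-1$ with exactly $r-r_0$ distinct eigenvalues, all non-zero. The blocks $A(0)$ and $C$ have disjoint spectra. So near $A(0)\oplus C$ every element of $\mat$ can be written as $\exp(\xi)(A'\oplus C')\exp(-\xi)$, where $\xi\in\mathrm{Lie}(\Gamma)$ is block off-diagonal and $\xi,A',C'$ are local holomorphic coordinates.

The matrix $C'$ has at least $r-r_0$ distinct eigenvalues, and none of them is an eigenvalue of $A'$. Hence the holomorphic germ $f(A')$ vanishes on $\mat_{n-r}$. As the analytification of a reduced scheme is reduced, this germ lies in the ideal generated by $\ideal_r$. By \eqref{eq:order} it has order $e-1$ along the curve $A(t)\oplus C$.

On the other hand, the polynomials $x^im_C$, $1\le i\le r_0$, are part of a basis of the polynomials of degree at most $r$. The value of $x^im_C$ at $A(t)\oplus C$ is divisible by $t^{i-1}$. So all elements of $\jdeal_r$ have order at least $e$ along the curve. Thus $\ideal_r\ne\jdeal_r$.

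\emph{Case 3: $r=r_0$ and $n$ is odd.} Suppose that $\ideal_r=\jdeal_r$. Let $\jdeal'\subset R[z]$ be the ideal generated by the coordinates of $\bigwedge_{i=0}^r(Z\oplus z)^i$, where $Z\in\mat$ and $z$ is a scalar. We claim that $\jdeal'$ contains every $g\in R[z]$ that vanishes whenever $\deg m_{Z\oplus z}\le r$.

The coefficients of $g$ lie in $\ideal_{r-1}$, which equals $\jdeal_{r-1}$ by Theorem~\ref{thm:positive}. For each generator $\delta$ of $\jdeal_{r-1}$, the ideal $\jdeal'$ contains a polynomial with leading term $\delta z^r$. Subtracting multiples of these, we may assume that $\deg_zg<r$. If $Z\in\mat_{n-r}$ is diagonalizable, then $g(Z,z)$ has at least $r$ roots, so it is zero. By density the coefficients of $g$ lie in $\ideal_r=\jdeal_r\subset\jdeal'$. This proves the claim.

Apply the claim to the equation $f$ in size $n+1$, and restrict to $Z=A\oplus y$, where $A$ has even size $n-1>r_0$. Here $y\oplus z$ is identified with $y*z$. By \eqref{eq:sum} we obtain an identity
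\begin{equation}\label{eq:membership}
(y-z)^2f(A)=\sum_\Delta g_\Delta(A,y,z)\,\Delta(A,y,z),
\end{equation}
where $\Delta$ runs over the non-zero coordinates of $\bigwedge_{i=0}^r(A\oplus y\oplus z)^i$. Each $\Delta$ is a determinant, with columns indexed by $i=0,\dots,r$ and rows indexed by $r+1$ matrix positions. If $\Delta$ involves both $y$ and $z$, it is antisymmetric in them. So the coefficient of $yz$ in every $\Delta$ is zero.

Substitute $A(t),ty,tz$ for $A,y,z$. This multiplies $\Delta$ by $t^{e-1+c}$, where a row contributes $0$ to $c$ if it lies in $A_{12}$, $2$ if it lies in $A_{21}$, and $1$ otherwise. Some row is a diagonal position, as the column $i=0$ is non-zero. So $c\ge 1$. If $c=1$, expansion along that column shows that $\Delta$ does not depend on $y$ and $z$.

A contribution to the coefficient of $yz$ on the right of \eqref{eq:membership} thus arises in one of two ways. Either both variables come from $g_\Delta$, or one of them does and $c\ge 2$. In both cases it is divisible by $t^{e+2}$. But by \eqref{eq:order} the coefficient of $yz$ on the left is $-2t^{e+1}f(A)\ne 0$. This is a contradiction.
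\end{proof}

Theorems~\ref{thm:positive} and \ref{thm:negative} together prove Theorem~\ref{thm:main}.

\begin{remark}
For $n=r_0+1$ the degree of $f$ is $\binom n2$. So for $n=6$ in case (c), and for $n=8$ in case (d), the coordinates of $I_n\wedge A\wedge\dots\wedge A^{n-1}$ do not even span the lowest component of $\ideal_{n-1}$, which has degree $15$, respectively $28$. In particular, for $\mathfrak{sl}(6,\mc)$ the module of Kostant and Wallach \cite{kostant-wallach} is a proper submodule of the lowest component of the ideal of singular elements.
\end{remark}

\end{document}
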